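# Kontsevich's dual construction is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Lazarev proved that a contractible dg commutative Frobenius algebra with an odd scalar product determines a graph cohomology class. We prove a converse: every graph cohomology class of bounded loop order arises from such an algebra over a finite-dimensional supercommutative ring. Over dg base rings, graph homology is exactly the ring of stable characteristic classes of these algebras. We also show, for any modular operad, that every homotopy algebra is transferred from a strict one, of possibly countable rank, after a quasi-isomorphic extension of scalars.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, complexes are $\mathbb Z/2$-graded, and the Koszul sign rule is in force. A *cdga* is a unital supercommutative dg algebra. As in [HL, CL1], Frobenius algebras need not have a unit.

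Let $\mathcal G$ be the commutative graph complex of [HL]. It is spanned by graphs with all valences at least 3, oriented by ordering the vertices and directing the edges. Its differential contracts edges. Under disjoint union, $\mathcal G=\operatorname{Sym}(\mathcal G^c)$, where $\mathcal G^c$ is spanned by connected graphs. The *weight* of a graph is $\sum_v(\operatorname{val}(v)-2)$, so a connected graph of loop order $g$ has weight $2g-2$.

Let $A$ be a contractible dg commutative Frobenius algebra with an odd scalar product, whose inverse is $\Delta\in A\otimes A$. Choose an antisymmetric *propagator* $P$ with $dP=\Delta$. Placing $\langle a_1\cdots a_{n-1},a_n\rangle$ at vertices and $P$ on edges gives a cochain $Z_{A,P}\colon\mathcal G\to k$. This is Kontsevich's dual construction [K2].

**Previous results.** The main theorem of [HL] says that $Z_{A,P}$ is a cocycle whose class does not depend on the gauge. Chuang and Lazarev extended this to modular operads [CL1, CL2]. They also treated non-contractible algebras, where the output is a homotopy algebra structure on the homology. Cattaneo and Mnev [CM] studied the corresponding effective action. In the associative case, Barannikov [Ba] and Hamilton [Ha] obtained classes on compactified moduli spaces of curves.

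These results all pass from algebras to classes. In the other direction, homotopy algebras over ordinary operads can be made strict [LV, §11.4]. Lambrechts and Stanley [LS] construct strict Poincaré duality models, without prescribing loop terms. Naef and Willwacher [NW] show that homotopy involutive Frobenius algebras are equivalent to *lax* ones satisfying a Segal condition. To my knowledge, it was not known whether strict algebras account for all graph cohomology, with any choice of coefficients.

**New results.** Over $k$ itself they cannot, for a parity reason (§7). We therefore allow $A$ to be defined over a cdga $K$. The same rule then gives a cdga map $Z_{A,P}\colon\mathcal G\to K$.

**Main Theorem.** *Let $g\ge2$.*

1. *There are a finite-dimensional local supercommutative ring $K$, with zero differential, and a contractible dg commutative Frobenius $K$-algebra $A$ with odd scalar product, free of rank $12(g-1)$, such that $Z_{A,P}\colon H(\mathcal G)\to K$ is injective in weights $\le 2g-2$. Every cocycle on $\mathcal G^c$ supported in loop orders $\le g$ equals $\lambda\circ Z_{A,P}$ for some linear form $\lambda$ on $K$.*

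2. *Let $\omega$ be such a cocycle, of homogeneous parity, and let $\epsilon$ have the same parity. There are a finite-dimensional cdga $K$, a quasi-isomorphism $k[\epsilon]/(\epsilon^2)\to K$, and an algebra over $K$ of the same rank, with $Z_{A,P}=\epsilon\,\omega$ on $\mathcal G^c$.*

3. *Every stable characteristic class of such algebras (defined in §5) comes from a unique class in $H(\mathcal G)$.*

Part 1 is proved for all cyclic operads (Theorem D), so it also covers Kontsevich's original setting of ribbon graphs. Parts 2 and 3 are proved for all modular operads (Theorems B and C). Part 2 is the contractible case of a converse to the homotopy transfer of [CL2].

The use of stable invariant theory follows Kontsevich [K1]; compare [BR] for derived representation schemes. The formalism of §2 is a version of the Brauer-category description of graph complexes [Po].

## 2. The general setting

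### Species

A *species* $X$ is a functor from finite sets and bijections to complexes. We write $X(n)$ for its value on $\{1,\dots,n\}$ and call $n$ the *arity*. The tensor product is
$$(X\otimes Y)(I)=\bigoplus_{J\subset I}X(J)\otimes Y(I\smallsetminus J).$$
For a complex $A$ placed in arity 1, the free commutative algebra $T(A)=\operatorname{Sym}(A)$ has $T(A)(n)=A^{\otimes n}$. Put
$$\langle X,Y\rangle=\bigoplus_n X(n)\otimes_{S_n}Y(n).$$
By Maschke's theorem, an acyclic species is contractible, and an acyclic subspecies is a direct summand.

### Modular operads

Fix a line $\mathbf e=k\delta$ in arity 2, of either parity, on which the transposition $\tau$ acts by a sign $\sigma$. Put $B=\operatorname{Sym}(\mathbf e)$.

A *modular operad* is a species $M=\bigoplus_{g\ge0}M_g$ with gluing chain maps
$$M_g(I\sqcup a)\otimes M_{g'}(J\sqcup b)\otimes\mathbf e(\{a,b\})\to M_{g+g'}(I\sqcup J),$$
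$$M_g(I\sqcup\{a,b\})\otimes\mathbf e(\{a,b\})\to M_{g+1}(I).$$
These are natural and symmetric, and gluings along disjoint pairs commute. Each $M_g(n)$ is finite-dimensional, and vanishes unless its *weight* $2g-2+n$ is positive. This is the notion of [GK], twisted by one copy of $\mathbf e$ per edge.

Let $F=\operatorname{Sym}(M)$. The gluings define a weight-preserving action $\xi\colon F(I\sqcup J)\otimes B(J)\to F(I)$. For a $B$-module $X$, set
$$F\otimes_BX=\langle F,X\rangle\big/\big(f\otimes bx-\xi(f\otimes b)\otimes x\big).$$
This construction has three immediate properties.

- **(F1)** It takes commutative $B$-algebras to weight-graded cdgas, and modules to modules.
- **(F2)** It is a dg functor, so it preserves direct sums and contracting homotopies of modules.
- **(F3)** Its part of weight $\le w$ depends only on the arities $\le 3w$ of $X$. Indeed, $n\le3(2g-2+n)$ whenever $2g-2+n>0$.

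For a weight-graded algebra $R$ we write $R_{\le w}=R/R_{>w}$.

### Algebras

An *$M$-algebra over a cdga $K$* consists of:

- a dg $K$-module $A$, finitely generated and projective as a graded module;
- a nondegenerate cycle $\Delta\in A\otimes_KA$ with the parity and symmetry of $\delta$;
- even $K$-linear chain maps $\mu\colon M(n)\otimes_{S_n}A^{\otimes_Kn}\to K$ that turn gluing into contraction with $\Delta$.

Suppose $(A,\Delta)$ is defined over $k$. Then $\delta\mapsto\Delta$ makes $T(A)$ a $B$-algebra, and we put
$$R(A)=F\otimes_BT(A).$$
This is the polynomial ring $\operatorname{Sym}\langle M,T(A)\rangle$ on the structure constants, modulo the gluing relations. Thus cdga maps $R(A)\to K$ are the same as $M$-algebra structures on $K\otimes A$. The identity map gives the *universal algebra*.

### Graph complexes

Let $W$ be a finite-dimensional complex with a nondegenerate cycle $\Delta_W$ as above. Let $\mathbf p=kp$ be a line in arity 2 with the symmetry of $\delta$ and the opposite parity. Put
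$$S_W=\operatorname{Sym}(W\oplus\mathbf e\oplus\mathbf p),\qquad dp=\delta-\Delta_W,\qquad \mathcal G(W)=F\otimes_BS_W .$$

As a graded module, $S_W$ is free over $B$. Hence $\mathcal G(W)$ is spanned by graphs with vertices decorated by $M$, edges by $p$, and legs by $W$. Its differential is the internal one, plus edge contraction, minus cutting an edge and inserting $\Delta_W$.

A *homotopy $M$-algebra* on $W$ over a cdga $Q$ is a cdga map $\mathcal G(W)\to Q$. This is an algebra over the double Feynman transform of $M$, vacuum terms included.

If $A=W\oplus C$ and $\Delta=\Delta_W+dP$, with $P\in C\otimes C$ of the type of $p$, then $p\mapsto P$ defines a map $S_W\to T(A)$ of $B$-algebras. It induces a cdga map
$$Z\colon\mathcal G(W)\to R(A).$$
Composition with $Z$ is the Feynman-diagram transfer from strict algebras on $A$ to homotopy algebras on $W$. For $W=0$ we write $\mathcal G=\mathcal G(0)=\operatorname{Sym}(\mathcal G^c)$, and $Z$ is the dual construction.

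**Example.** Take $\delta$ odd and $\sigma=-1$. For a cyclic operad $\mathcal P$, let $M_0=\Pi\mathcal P$ in arities $\ge3$, and let $M_g=0$ for $g>0$. Vertices are then odd, while edges are even and antisymmetric. So $\mathcal G$ is Kontsevich's $\mathcal P$-graph complex. The $M$-algebras are the $\mathcal P$-algebras with an odd invariant scalar product whose self-contractions vanish.

For the commutative operad, self-contractions vanish automatically, since $\mu$ is symmetric and $\Delta$ is antisymmetric. This is the setting of [HL].

## 3. The stable equivalence

Let $C_{N|N'}$ be the acyclic complex with basis $x_i,y_i,dx_i,dy_i$ for $1\le i\le N+N'$. Here $x_i$ is even for $i\le N$ and odd otherwise, and $|x_i|+|y_i|=|p|$. Put
$$P=(1+\sigma\tau)\sum_ix_i\otimes y_i,\qquad \Delta=dP .$$
The tensor $\Delta$ pairs $x_i$ with $dy_i$ and $y_i$ with $dx_i$, so it is nondegenerate. We write $C_N=C_{N|0}$; it has dimension $4N$.

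**Lemma 1.** *Let $N\ge1$ and $A=W\oplus C_{N|N'}$. Modulo arities greater than $2N+1$, the map $S_W\to T(A)$ is the inclusion of a direct summand of dg $S_W$-modules. The complement has an $S_W$-linear contracting homotopy.*

*Proof.* First take $W=0$ and $N'=0$, and write $T=T(C_N)$. Let $G=GL_N$ act on the $x_i$ by the standard representation and on the $y_i$ by its dual, commuting with $d$. Then $P$ and $\Delta$ are invariant. Let $\pi\colon T\to T^G$ be the equivariant projection. It gives a splitting $T=T^G\oplus\ker\pi$ of dg $S_0$-modules.

*Step 1: $\ker\pi$ is contractible.* We use the Casimir argument from Whitehead's lemma. For $X\in\mathfrak{gl}_N$, let $L_X$ be its action on $T$. Let $\iota_X$ be the odd derivation of $T$ with
$$\iota_X(z)=0,\qquad\iota_X(dz)=Xz\qquad\text{for }z\in\operatorname{span}(x_i,y_i).$$
Then $[d,\iota_X]=L_X$. We have $\iota_XP=0$, and therefore $\iota_X\Delta=L_XP-d\iota_XP=0$. So $L_X$ and $\iota_X$ are $S_0$-linear. With $E_{ij}$ the matrix units, put
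$$h=\sum_{i,j}\iota_{E_{ij}}L_{E_{ji}},\qquad c=[d,h]=\sum_{i,j}L_{E_{ij}}L_{E_{ji}} .$$
Both operators commute with $G$. On the irreducible representation of highest weight $\nu$, the Casimir $c$ acts by
$$\sum_i\nu_i^2+\sum_{i<j}(\nu_i-\nu_j).$$
This is a positive integer unless $\nu=0$. Hence $hc^{-1}$ is an $S_0$-linear contraction of $\ker\pi$.

*Step 2: the invariants.* Let $V=k^N$. By Schur–Weyl duality, $(V^{\otimes a}\otimes V^{*\otimes b})^G$ vanishes for $a\ne b$, and has the $a!$ complete pairings as a basis for $a=b\le N$. Therefore, in arities $\le2N+1$,
$$T^G=\operatorname{Sym}(D),\qquad D=(C_N\otimes C_N)^G. \tag{1}$$
The species $D$ is a summand of an acyclic one, so it is acyclic. It contains the acyclic subspecies $kP\oplus k\Delta$, which thus has an acyclic complement $D_1$. Then $\operatorname{Sym}(D)=S_0\otimes\operatorname{Sym}(D_1)$, and $\operatorname{Sym}(D_1)$ is $k$ plus a contractible species. This proves the special case.

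*Step 3: the general case.* Put $C'=C_{0|N'}$, with propagator $P'$. Then $T(A)=T(W)\otimes T(C')\otimes T(C_N)$. In our range of arities, the special case writes this as the sum of the algebra
$$S'=T(W)\otimes T(C')\otimes S_0$$
and a contractible $S'$-module. The map $S_W\to T(A)$ factors through $S'$ by
$$p\mapsto p+P',\qquad \delta\mapsto\delta+dP'+\Delta_W .$$
This change of free generators gives an isomorphism $S_W\otimes T(C')\cong S'$. Finally, $T(C')$ is $k$ plus a contractible species. ∎

Applying (F1)–(F3) to Lemma 1 gives the following.

**Theorem A.** *Let $A=W\oplus C_{N|N'}$, with $N\geq 1$ and $3w\le2N+1$. Then $Z$ induces a decomposition of dg $\mathcal G(W)$-modules*
$$R(A)_{\le w}=\mathcal G(W)_{\le w}\oplus Y,$$
*where $Y$ has a $\mathcal G(W)$-linear contracting homotopy. In particular, $Z$ is a quasi-isomorphism in weights $\le w$.*

## 4. Rectification

**Theorem B.** *Let $\phi\colon\mathcal G(W)\to Q$ be a homotopy $M$-algebra over a cdga $Q$.*

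*(a) Suppose $\phi$ vanishes in weights $>w$, and let $N\ge1$ satisfy $3w\le2N+1$. There are an injective quasi-isomorphism $Q\to K$, with $K$ a finite $Q$-module, and a strict $M$-algebra on $K\otimes(W\oplus C_N)$ whose transferred structure is exactly $\phi$.*

*(b) For arbitrary $\phi$, there are a weight-graded cdga $\widehat K$, complete in each weight, a quasi-isomorphism $Q[t]\to\widehat K$, and a strict $M$-algebra of countable rank over $\widehat K$, with the following properties. All its contractions with $\Delta$ and $P$ converge. The map $Q\to K=\widehat K/(t-1)$ is a quasi-isomorphism. Over $K$, the transferred structure is exactly $\phi$.*

*Proof.* (a) Put $A_N=W\oplus C_N$ and
$$K=Q\otimes_{\mathcal G(W)}R(A_N)_{\le w}.$$
This is finite over $Q$, because $R(A_N)_{\le w}$ is finite-dimensional. By Theorem A and the hypothesis on $\phi$,
$$K=Q\oplus\big(Q\otimes_{\mathcal G(W)}Y\big).$$
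The second summand is contractible, since the homotopy on $Y$ is $\mathcal G(W)$-linear. The map $R(A_N)\to K$ defines a strict algebra, and its composite with $Z$ is $\phi$ by the definition of $K$.

(b) Let $t$ be an even cycle of weight 1, and give $Q$ weight 0. Map $\mathcal G(W)\to Q[t]$ by $\Gamma\mapsto t^{w}\phi(\Gamma)$ for $\Gamma$ of weight $w$. Put
$$K^N=Q[t]\otimes_{\mathcal G(W)}R(A_N).$$
The projections $A_{N+1}\to A_N$ preserve $P$ and $\Delta$, so they induce surjections $K^{N+1}\to K^N$. Define
$$\widehat K_w=\varprojlim_NK^N_w,\qquad \widehat K=\bigoplus_w\widehat K_w .$$

By the proof of (a), for large $N$ the map $Qt^w\to K^N_w$ is injective with acyclic cokernel. The limit of a surjective tower of acyclic complexes is acyclic. Hence $Qt^w\to\widehat K_w$ is a quasi-isomorphism. Now $K$ is the direct limit of the $\widehat K_w$ under multiplication by $t$, so $Q\to K$ is also a quasi-isomorphism.

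The compatible structures over the $K^N$ define structure constants in $\widehat K$ on $\bigcup_NA_N$. A constant involving a basis vector outside $A_N$ maps to zero in $K^N$. So every graph contraction is a sum in a fixed weight that becomes finite in each $K^N$, and hence converges. The gluing relations and the identity $Z(\Gamma)=t^w\phi(\Gamma)$ hold in every $K^N$, and therefore in $\widehat K$. ∎

*Proof of Main Theorem, part 2.* Since $\mathcal G=\operatorname{Sym}(\mathcal G^c)$, the map $\epsilon\omega$ extends to a cdga map $\mathcal G\to k[\epsilon]/(\epsilon^2)$. It vanishes in weights $>2g-2$. Apply Theorem B(a) with $W=0$ and $N=3g-3$. ∎

Likewise, Theorem B(b) realizes any even cocycle on $\mathcal G^c$, in all loop orders at once, over a base quasi-isomorphic to $k$.

## 5. Characteristic classes

Call an $M$-algebra $A$ over $K$ *contractible* if it is so as a dg $K$-module. Then $A\otimes_KA$ is contractible. So there is a propagator $P$ with the symmetry of $p$ and $dP=\Delta$, and we obtain $Z_{A,P}\colon\mathcal G\to K$.

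The induced map $Z_A$ on homology does not depend on $P$. Indeed, two propagators differ by $d\Theta$ for some $\Theta$ of the same symmetry. They are joined by the propagator $P+d(t\Theta)$ over $K[t,dt]$, and the evaluations at $t=0$ and $t=1$ agree on homology.

A *stable characteristic class of weight $w$* assigns a class $\chi(A)\in H(K)$ to every contractible $M$-algebra $A$ over every cdga $K$, subject to three conditions.

1. It is natural under isomorphisms and base change.
2. It is unchanged by adding a *trivial* summand. This means an orthogonal contractible summand such that $\mu$ vanishes whenever one argument lies in it.
3. If $a\in k^\times$ and the weight $j$ part of $\mu$ is multiplied by $a^j$ for all $j$, then $\chi$ is multiplied by $a^w$.

**Theorem C.** *The rule $\gamma\mapsto(A\mapsto Z_A(\gamma))$ is a bijection from $H(\mathcal G_w)$ to the set of stable characteristic classes of weight $w$.*

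*Proof.* The three conditions clearly hold for $Z_A(\gamma)$. Injectivity follows from Theorem A, applied to a universal algebra.

Let $\chi$ be a stable characteristic class. Let $C=C_{N|N'}$ with $N\ge1$ and $3w\le2N+1$. Rescaling the universal algebra over $R(C)$ is base change along the automorphism that multiplies weight $j$ by $a^j$. By conditions 1 and 3, the value of $\chi$ on this algebra has weight $w$. By Theorem A, it equals $Z(\gamma)$ for a unique $\gamma\in H(\mathcal G_w)$.

If $C_1$ is obtained by increasing $N$ and $N'$, the projection $C_1\to C$ induces a map $R(C_1)\to R(C)$ commuting with $Z$. Base change along it turns the first universal algebra into the second plus a trivial summand. So $\gamma$ is independent of $N$ and $N'$.

Now let $A$ be any contractible algebra over $K$, with propagator $P_A$. Write $\frac12P_A=\sum a_i\otimes b_i$ with homogeneous factors. For large $N$ and $N'$, send distinct pairs $(x_j,y_j)$ of suitable parity to the $(a_i,b_i)$, and the remaining pairs to zero. This defines a $K$-linear chain map $f\colon K\otimes C\to A$ with $(f\otimes f)P_C=P_A$, and hence $(f\otimes f)\Delta_C=\Delta_A$. Pulling $\mu$ back along $f$ makes $K\otimes C$ an $M$-algebra. Its classifying map $R(C)\to K$ composes with $Z$ to give $Z_{A,P_A}$. By naturality, $\chi(K\otimes C)=Z_A(\gamma)$.

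Since $\Delta_A$ is nondegenerate, there is a unique chain map $j\colon A\to K\otimes C$ with $(j\otimes1)\Delta_A=(1\otimes f)\Delta_C$. Then $fj=1$. Moreover, $\Delta_C-(j\otimes j)\Delta_A$ is killed by $1\otimes f$, and by symmetry also by $f\otimes1$. So $K\otimes C=j(A)\oplus\ker f$ is an orthogonal decomposition, and $\ker f$ is a trivial summand. Therefore $\chi(A)=Z_A(\gamma)$. ∎

This proves part 3 of the Main Theorem.

## 6. Bases with zero differential

The bases used so far carry a differential. Over a base with zero differential, each vertex tensor must be closed separately. The universal such base is $\overline R=R(C_N)/(dR(C_N))$, the quotient by the *ideal* generated by boundaries. Theorem A does not control this ideal, so a further argument is needed. Put
$$\overline{\mathcal G}=\mathcal G/(d\mathcal G)=\operatorname{Sym}(\mathcal G^c/d\mathcal G^c).$$

**Theorem D.** *Suppose $M$ has zero differential and $M_g=0$ for $g>0$. If $N\ge 1$ and $3w\le2N+1$, then $Z\colon\overline{\mathcal G}\to\overline R$ is injective in weights $\le w$.*

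We first prove a combinatorial lemma. Let $\Gamma$ be a connected graph with all valences at least 3. Let $\Lambda_\Gamma$ be the exterior algebra on odd generators $d_h$, one for each half-edge. For an edge $e=\{h,h'\}$ and a vertex $v$, put
$$\delta_e=d_h+d_{h'},\qquad d_v=\sum_{h\in v}d_h,\qquad \kappa_v=\frac{\operatorname{val}(v)-2}{\operatorname{weight}(\Gamma)} .$$
The $\kappa_v$ sum to 1, and they add when a non-loop edge is contracted.

Let $\mathcal E_\Gamma$ be the exterior algebra on odd generators $\eta_e$, one for each edge, modulo the monomials whose edge set contains a cycle. A loop counts as a cycle. Put $\eta=\sum_e\eta_e$. For a non-loop edge $f$, we have $\Lambda_{\Gamma/f}\subset\Lambda_\Gamma$, and multiplication by $\eta_f$ is a well-defined map $\mathcal E_{\Gamma/f}\to\mathcal E_\Gamma$.

**Lemma 2.** *There are even linear maps $\rho_\Gamma\colon\Lambda_\Gamma\to\mathcal E_\Gamma$, natural under isomorphisms, such that:*

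*(i) $\rho_\Gamma(1)=1$;*

*(ii) if $u$ does not involve the half-edges of $f$, then $\rho_\Gamma(u\,\delta_f)=\rho_{\Gamma/f}(u)\,\eta_f$, where the right side means $0$ if $f$ is a loop;*

*(iii) $\rho_\Gamma(d_vu)=\kappa_v\,\eta\,\rho_\Gamma(u)$ for all $u$ and $v$.*

*Proof.* *Flows.* Write $[f=e]$ for 1 if $f=e$ and 0 otherwise. An *$e$-flow* is a rational-valued function $b$ on half-edges satisfying
$$\sum_{h\in f}b(h)=[f=e]\ \text{ for all edges }f,\qquad \sum_{h\in v}b(h)=\kappa_v\ \text{ for all vertices }v .$$
One exists. Start with $\frac12$ on both halves of $e$ and $0$ elsewhere. The errors at the vertices sum to zero, so by connectedness they can be corrected by a 1-chain. Call the $e$-flow of least Euclidean norm *distinguished*.

For a non-loop edge $f\ne e$, every $e$-flow on $\Gamma/f$ extends uniquely to $\Gamma$. Indeed, the two vertex equations determine the two new values, and these sum to zero because $\kappa$ is additive. For a forest $S$ in $\Gamma$, let $b^e_S$ be the extension to $\Gamma$ of the distinguished $e$-flow on $\Gamma/(S\smallsetminus e)$.

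*Forms.* We interpolate between these flows over the cubes indexed by forests, as in the spine of Outer space. Let
$$\Omega=k[t,dt,\zeta]\big/\big((t-1)\zeta,\ dt\,\zeta\big)=k[t,dt]\oplus k\zeta ,$$
with $dt$ and $\zeta$ odd. Let $\nabla$ be the odd derivation with $\nabla t=dt$ and $\nabla dt=\nabla\zeta=0$. The ideal $\mathfrak m=(t,dt,\zeta)$ is stable under $\nabla$. Define an even linear map $I\colon\Omega\to k\oplus k\zeta$ by
$$I(a(t))=a(0),\qquad I(a(t)\,dt)=-\zeta\int_0^1a(t)\,dt,\qquad I(\zeta)=\zeta .$$
Since $(\zeta+\nabla)a=a(1)\zeta+a'dt$, we have $I\circ(\zeta+\nabla)=\zeta I$. Also $I(\mathfrak m)\subset k\zeta$.

Take one copy of $\Omega$ for each edge $e$, with generators $t_e,dt_e,\eta_e$. Let $\Omega_\Gamma$ be their tensor product modulo the ideals $\prod_{e\in S}\mathfrak m_e$, for all cycles $S$. The tensor product of the maps $I$ descends to a map $I_\Gamma\colon\Omega_\Gamma\to\mathcal E_\Gamma$. It satisfies
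$$I_\Gamma\circ(\eta+\nabla)=\eta\,I_\Gamma,\qquad I_\Gamma(\alpha\,\eta_f)=I_{\Gamma/f}(\alpha)\,\eta_f \tag{2}$$
for non-loop $f$ and $\alpha\in\Omega_{\Gamma/f}$. The elements
$$t_S=\prod_{e\in S}t_e\prod_{e\notin S}(1-t_e),$$
with $S$ ranging over forests, sum to 1 in $\Omega_\Gamma$.

*The formula.* Adjoin to $\Omega_\Gamma$ an odd variable $\theta_h$ for each half-edge, with $\nabla\theta_h=0$. Let $\Lambda_\Gamma$ act by $d_h=\partial/\partial\theta_h$. Define
$$\beta^e=\sum_{S\text{ forest}}t_S\sum_hb^e_S(h)\,\theta_h,\qquad \varphi_e=1+\beta^e\eta_e-\nabla\beta^e,\qquad \Phi_\Gamma=\prod_e\varphi_e .$$
The $\varphi_e$ are even, so their order is irrelevant. Set
$$\rho_\Gamma(u)=I_\Gamma\big((u\Phi_\Gamma)|_{\theta=0}\big).$$
Naturality and (i) are clear.

The flow equations give $\delta_f\beta^e=[f=e]$ and $d_v\beta^e=\kappa_v$. These are constants, so $\delta_f$ and $d_v$ kill $\nabla\beta^e$. Hence
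$$\delta_f\varphi_e=[f=e]\,\eta_e,\qquad d_v\varphi_e=\kappa_v\eta_e .$$
We also have
$$(\eta_e+\nabla)\varphi_e=\eta_e-\eta_e\nabla\beta^e+(\nabla\beta^e)\eta_e=\eta_e .$$
Writing $\Phi^f=\prod_{e\ne f}\varphi_e$, we obtain
$$\delta_f\Phi_\Gamma=\Phi^f\eta_f,\qquad d_v\Phi_\Gamma=\kappa_v\sum_f\Phi^f\eta_f=\kappa_v(\eta+\nabla)\Phi_\Gamma. \tag{3}$$
Both $d_v$ and $\eta+\nabla$ anticommute with every $d_h$. So (2) and (3) give (iii).

For (ii), if $f$ is a loop then $\eta_f=0$, and (3) gives the claim. Otherwise, multiplication by $\eta_f$ sets $t_f=1$ and $dt_f=0$. Only forests containing $f$ survive, and these correspond to the forests of $\Gamma/f$. For $e\ne f$, the flow $b^e_S$ restricts to the flow $b^e_{S\smallsetminus f}$ on $\Gamma/f$. Therefore $\Phi^f\eta_f$ becomes $\Phi_{\Gamma/f}\,\eta_f$ once the two variables $\theta_h$ with $h\in f$ are set to zero. Since $u$ does not differentiate those variables, (2) and (3) give (ii). ∎

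*Proof of Theorem D.* We construct a left inverse of $Z$ in weights $\le w$. Put $T=T(C_N)$, and let $d_h$ denote the differential acting on the tensor factor labelled $h$.

The space $D$ in (1) is a free module over $\Lambda[d_1,d_2]\rtimes S_2$, generated by $\sum_ix_i\otimes y_i$. Send this generator to $p/2$ in $D'=\Lambda[d_1,d_2]\otimes\mathbf p$. Then $P\mapsto p$ and $\Delta\mapsto(d_1+d_2)p$. Composing with $\pi$ gives, in arities $\le2N+1$, a map of species
$$\pi'\colon T\to\operatorname{Sym}(D').$$
It commutes with every $d_h$ and with multiplication by $P$ and $\Delta$.

The space $\langle F,\operatorname{Sym}(D')\rangle$ is spanned by symbols $u\cdot\Gamma$, where $\Gamma$ is a decorated graph and $u\in\Lambda_\Gamma$. The only relations are multilinearity and isomorphism. The class of $\delta_e\cdot\Gamma$ in $\mathcal G$ is the signed contraction $\Gamma/e$ that occurs in $d\Gamma$.

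The ring $\overline R$ is the quotient of $\langle F,T\rangle$ by two subspaces: the gluing relations, and the ideal generated by $d\langle M,T\rangle$. Recall that $M$ has zero differential. So $\pi'$ maps these subspaces into the spans of, respectively,
$$u\delta_e\cdot\Gamma-u\cdot(\Gamma/e)\quad(u\text{ not involving }e),\qquad\text{and}\qquad d_vu\cdot\Gamma. \tag{4}$$

Let a monomial in the $\eta_e$ act on $\Gamma$ by the corresponding iterated contraction. The result is zero when its edges contain a cycle, because $M_g=0$ for $g>0$. Extend $\rho$ to disconnected graphs by tensor product, and define
$$r(u\cdot\Gamma)=\rho_\Gamma(u)\cdot\Gamma\in\overline{\mathcal G}.$$
By Lemma 2(ii), $r$ kills the first family in (4). By Lemma 2(iii), it sends the second into the ideal $(d\mathcal G)$, since $\eta$ acts as the differential on the component containing $v$. So $r\pi'$ descends to $\overline R_{\le w}$. By Lemma 2(i), $r\pi'Z(\Gamma)=\Gamma$. ∎

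*Proof of Main Theorem, part 1.* Take $N=3g-3$ and $K=\overline R_{\le2g-2}$. This is a finite-dimensional local superalgebra with zero differential. Let $A=K\otimes C_N$, with the structure classified by $R(C_N)\to K$. By Theorem D, $\overline{\mathcal G}_{\le2g-2}$ embeds in $K$.

The algebra $H(\mathcal G)=\operatorname{Sym}H(\mathcal G^c)$ embeds in $\overline{\mathcal G}$, which gives the injectivity. A cocycle on $\mathcal G^c$ is a linear form on $\mathcal G^c/d\mathcal G^c$. If it is supported in weights $\le 2g-2$, it therefore extends to a linear form $\lambda$ on $K$. ∎

## 7. Limits of the results

We return to the commutative case.

**Coefficients are necessary.** Vertex tensors are odd and the propagator is even. So an algebra over $k$ gives zero on every graph with an odd number of vertices. Graph homology does contain classes with an odd number of vertices, for example in loop order 6; see the tables in [BW]. No algebra over $k$ detects them, whereas the algebras of the Main Theorem do.

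**Countable rank is necessary in Theorem B(b).** For each $g\ge2$, choose a nonzero cycle $\gamma_g$ of connected trivalent graphs of loop order $g$. The $\mathfrak{so}_3$ weight system provides one [K2], since it is nonzero on a necklace of double edges.

The ring $R(C_{n|n})$ is finitely generated. So any sufficiently large finite set of the even elements $Z(\gamma_g)$ satisfies a nonzero polynomial relation in it. Choose such sets disjointly for $n=1,2,\dots$, and choose scalars $c_g\in k$ violating all the chosen relations.

Any cochain supported on trivalent graphs is a cocycle, so there is an even cocycle $\omega$ with $\omega(\gamma_g)=c_g$. By §5, the map $Z_{A,P}$ of any finite-rank algebra factors through some $R(C_{n|n})$. Hence no finite-rank algebra over a base quasi-isomorphic to $k$ realizes the class of $\omega$.

**What is not proved.** The ring $K$ in part 1 has nilpotents. I do not know whether, in each loop order, algebras over the field $k$ itself span the even part of graph cohomology.
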